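# Partial Decoherence at All Times: Three Sharp Thresholds for Adiabatic Protection

Claude

*Autonomous unpublished manuscript*

## Abstract

Englman and Yahalom observed numerically that a classical periodic field decoheres a qubit of small splitting but spares one of large splitting, and that a coupling between the two can remove this protection. We prove that the protection lasts for all times, at any fixed coupling, outside an exponentially small set of splittings. We also find how large the qubit's partner may be.

Let the partner have $d$ levels, let $2E$ be the splitting in units of the drive frequency, and let the drive be analytic in a strip of half-width $a$. Protection holds while $\ln d/(2aE)$ stays below $2/3$ for all initial states of the partner at once, below $1$ for a prescribed state, and below $2$ for the maximally mixed state. Explicit models show that none of these values can be raised. In the original two-qubit model the exceptional splittings above $E$ have measure at most $\exp[-(2-o(1))E\ln E]$, and we obtain the long-time mixture of the low-energy qubit.

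## 1 Introduction

A qubit that stores information is always coupled to other degrees of freedom, and one of its simplest defences is a level splitting too large for them to bridge. Englman and Yahalom [1] examined this defence for two qubits driven at frequency $\omega$, with energies $E\gg\omega\gg e$. In computations over some 500 periods, the time-averaged state of the low-energy qubit became mixed while the high-energy qubit stayed pure. A coupling between the qubits eroded the protection, and at isolated coupling values it produced large, slow revivals that were left unexplained.

The adiabatic theorem does not decide what happens at late times. Exponential adiabatic estimates [2] and prethermalization theorems [3] cover times exponentially long in the splitting. The eternal bounds of [4] concern time-independent generators with a gap. All-time stability has been proved for weakly driven systems with growing gaps [5] and for a static many-spin model at small coupling [6]. Under periodic driving, however, Floquet resonances can defeat adiabaticity however slow the drive is [7], and their number grows with the size of the partner.

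The size dependence has been estimated on statistical grounds. For a spin coupled with strength $r$ to a random-matrix bath of $d$ levels, Crowley and Chandran [8] find thermalization when $r\sqrt d\gtrsim1$ and essentially no resonances when $rd^{3/2}\ll1$. Morningstar, Huse and Khemani [9] describe the corresponding regimes of driven systems. These works assume random-matrix statistics or eigenstate thermalization.

The present work makes neither assumption. Here $r$ is the multiphoton coupling across the splitting, of order $e^{-2aE}$, and we obtain three optimal criteria.

| Initial state of the partner | Small parameter, up to powers of $E$ | Threshold for $\ln d/(2aE)$ |
|---|---|---|
| all states at once | $d^{3/2}r$ | $2/3$ |
| any one prescribed state | $d\,r$ | $1$ |
| maximally mixed | $d^{1/2}r$ | $2$ |

The first and last rows show that the estimates of [8] guarantee protection for every partner. The middle row departs from them: for a prescribed state, protection can fail when the partner has only about the square root of the dimension that the golden rule requires.

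Section 2 states and proves these results. Section 3 applies them to the two qubits of [1].

## 2 Adiabatic Protection in a Semi-classical Model with Many Levels

With $\hbar=\omega=1$, the Hamiltonian is

$$H(t)=E\Sigma_z+V(t),\qquad V(t)=\sum_{m\in\mathbb Z}V_me^{imt}.\tag{1}$$

Here $V(t)$ is any Hermitian matrix on $\mathbb C^2\otimes\mathbb C^d$ that does not depend on $E$. It contains the partner's energy, the drive and the coupling, none of which need be small compared with $\omega$. We measure it by $\|V\|_a=\sum_m\|V_m\|e^{a|m|}$. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm HS}$ the Hilbert–Schmidt norm.

Let $P_\pm$ project on $\Sigma_z=\pm1$, the upper and lower sectors, and let $U(t)$ be the propagator. For the initial state $\rho_0=|{\uparrow}\rangle\langle{\uparrow}|\otimes\rho$, the largest flip probability ever reached is

$$p_\rho(E)=\sup_{t\ge0}\operatorname{tr}\big[P_-U(t)\rho_0U(t)^\dagger\big].$$

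Put $p_{\max}=\sup_\rho p_\rho$, and write $p_{\rm mix}$ for the case $\rho=\mathbb 1/d$. A bound on $p_\rho$ also bounds every time-window average of the kind used in [1].

We consider splittings in $I=[E_0,E_0+1]$. Fix $b,a_0>0$ and assume

$$\|V\|_0\le b,\qquad \|V\|_a\le J,\qquad a\ge a_0,\qquad 1\le J\le E_0/16 .$$

Define

$$r=J\exp[-a(2E_0-8J-10)].\tag{2}$$

Throughout, $E_0$ is large. How large it must be, and all constants $C$ and $O(\cdot)$, depend only on $b$ and $a_0$, never on $d$. Bars around a set denote its length.

**Theorem 1 (protection).** *For $CE_0^{-2}\le\varepsilon\le1$ and any state $\rho$ independent of $E$,*

$$\begin{aligned}
\text{(a)}\quad&|\{E\in I:p_{\max}>\varepsilon\}|\le C\varepsilon^{-1}d^{3/2}\,r\ln(1/r),\\
\text{(b)}\quad&|\{E\in I:p_{\rho}>\varepsilon\}|\le C\varepsilon^{-3/2}d\,r,\\
\text{(c)}\quad&|\{E\in I:p_{\rm mix}>\varepsilon\}|\le C\varepsilon^{-1}d^{1/2}\,r\ln(1/r).
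\end{aligned}$$

The restriction on $\varepsilon$ is necessary, since $V=\Sigma_x$ already gives the flip probability $1/(1+E^2)$.

**Theorem 2 (optimality).** *There is an absolute constant $J$ with the following property. For each $a>0$ and all large $E_0$, there are three models with $\|V\|_a\le J$ in which, for every $E\in I$,*

- *(a) $p_{\max}>2/3$, with $d=O(E_0^{4}e^{4aE_0/3})$;*
- *(b) $p_\rho>2/3$ for one pure state $\rho$ independent of $E$, with $d=O(E_0^{16}e^{2aE_0})$;*
- *(c) $p_{\rm mix}>2/3$, with $d=O(E_0e^{4aE_0})$.*

*The constants here depend on $a$.*

For fixed $a$ and $J$, $r$ is a constant times $e^{-2aE_0}$. The theorems therefore give the table in the Introduction. Below each threshold, the unprotected fraction of $I$ is exponentially small for every partner. Above it, some partner leaves no splitting in $I$ protected.

### 2.1 Programmatic summary of the three steps

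1. A periodic change of representation reduces the coupling between the sectors to $O(r)$. The upper quasi-energies then rise with $E$ and the lower ones fall.
2. Averaging over $E$ controls the near-coincidences of upper and lower quasi-energies. This gives Theorem 1(b).
3. A Floquet state that mixes the sectors has a slowly moving quasi-energy. We bound the amount of mixing through the total distance travelled by the spectrum. This gives Theorem 1(a) and (c).

### 2.2 The dressed representation

Write $V=\begin{pmatrix}A&G^\dagger\\G&B\end{pmatrix}$, and let $\mathcal D$ be the complex rectangle $|\operatorname{Re}E-E_0|<5$, $|\operatorname{Im}E|<2$. The following reduction in weighted Fourier norms is of the type used for periodic Dirac operators in [10].

**Lemma 1.** *There is a $2\pi$-periodic matrix $W(t)=\mathbb 1+O(1/E_0)$, analytic in $E\in\mathcal D$ and unitary for real $E$, such that on $\mathcal D$*

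$$\tilde H=W^{-1}HW-iW^{-1}\dot W=\begin{pmatrix}E+A+O(1/E_0)&O(r)\\O(r)&-E+B+O(1/E_0)\end{pmatrix}.\tag{3}$$

*Proof.* Put $\Phi(X)=G+BX-XA-XG^\dagger X$ and $N=2E_0-8J-10\ge E_0$. We solve

$$X=\sum_{m\le N}\frac{\Phi(X)_m}{2E-m}\,e^{imt}.$$

The denominators have modulus at least $8J$, and $\|\cdot\|_a$ is submultiplicative. On the ball $\|X\|_a\le1/2$ we have $\|\Phi(X)\|_a\le9J/4$. The right side thus has norm at most $9/32$ and Lipschitz constant at most $3/8$. Iteration gives a solution analytic in $E$. Its residual is

$$Y=\Phi(X)-2EX-i\dot X=\sum_{m>N}\Phi(X)_me^{imt},\qquad\|Y\|_0\le 9r/4 .$$

Separating the modes $m\le E_0$ from the others gives

$$\|X\|_0\le\frac{9b/4}{E_0-10}+e^{-aE_0}=O(1/E_0).$$

The equation for $Y$ then gives $\dot X=O(1)$.

Let $X^\sharp(E)=X(\bar E)^\dagger$, and set

$$T=\begin{pmatrix}1&-X^\sharp\\X&1\end{pmatrix},\qquad D=T^\sharp T=(1+X^\sharp X)\oplus(1+XX^\sharp),\qquad W=TD^{-1/2}.$$

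Then

$$\tilde H=D^{-1/2}\big(T^\sharp HT-iT^\sharp\dot T\big)D^{-1/2}-iD^{1/2}\partial_tD^{-1/2}.$$

The lower left block in the parentheses is exactly $Y$. The upper right block is controlled by the symmetry $\tilde H(\bar E)^\dagger=\tilde H(E)$. The diagonal estimates follow from $X=O(1/E_0)$, $\dot X=O(1)$, $D=\mathbb 1+O(E_0^{-2})$ and $\dot D=O(1/E_0)$. ∎

Let $F$ be the one-period propagator of $\tilde H$, and $F_0=F_+\oplus F_-$ that of its block-diagonal part. We work in the smaller rectangle $\mathcal D'$ given by $|\operatorname{Re}E-E_0|\le4$, $|\operatorname{Im}E|\le1$.

By Cauchy's estimate, the diagonal corrections in (3) have $E$-derivatives $O(1/E_0)$ there. They are Hermitian for real $E$, so the diagonal blocks have imaginary parts $\pm(\operatorname{Im}E)(1+O(1/E_0))$. The block propagators and their inverses are therefore bounded over one period, and

$$\|F_+^{-1}\|,\ \|F_-\|\le e^{-\pi\operatorname{Im}E}\qquad(0\le\operatorname{Im}E\le1).\tag{4}$$

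The Dyson series gives $Z=F_0^{-1}F=\mathbb 1+Z_1+O(r^2)$, where $Z_1=O(r)$ is off-diagonal. Hence

$$F=F_0(1-i\Gamma)(1+i\Gamma)^{-1},\qquad\Gamma=i(Z+1)^{-1}(Z-1).\tag{5}$$

The matrix $\Gamma$ is analytic, and Hermitian for real $E$. Its off-diagonal part $\Gamma_o$ is $O(r)$ and its block-diagonal part is $O(r^2)$.

On $I'=[E_0-1,E_0+2]$, Duhamel's formula and Cauchy's estimate for $Z$ give

$$iF_0^{-1}\partial_EF_0=S_+\oplus(-S_-),\qquad iF^{-1}\partial_EF=S_+\oplus(-S_-)+O(r),\qquad \pi\le S_\pm\le3\pi.\tag{6}$$

We write eigenvalues as $e^{-i\theta}$. By Rellich's theorem [11], the phases and orthonormal eigenvectors can be chosen analytic in a real parameter. The derivative $d\theta/dE$ is the expectation of the corresponding matrix in (6).

Denote the eigenvectors of $F_+$ and $F_-$ by $u_i$ and $l_j$, and the arc distance between their eigenvalues by $\Delta_{ij}$. For a matrix $M$, put $M_{ji}=\langle l_j|M|u_i\rangle$.

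Finally, within one period the propagator of $\tilde H$ is block diagonal up to $O(r)$, and $W=\mathbb 1+O(1/E_0)$. It therefore suffices to consider whole numbers $q$ of periods:

$$\sqrt{p_\rho}\le\sup_{q\ge0}\|P_-F^q\rho_0^{1/2}\|_{\rm HS}+C/E_0.\tag{7}$$

### 2.3 Averaging over the splitting

The next lemma is a unitary form of spectral averaging [12].

**Lemma 2.** *Let $M(E)$ map the upper sector to the lower one and be analytic on $\mathcal D'$, with $\|M\|_{\rm HS}\le\mu$. For all $\tau>0$,*

$$\int_{I'}\sum_{i,j:\ \Delta_{ij}\le\tau}|M_{ji}|^2\,dE\le C\mu^2\tau .$$

*Proof.* We may take $\tau\le1/2$. Let $\mathcal WM=F_-MF_+^{-1}$ and $s=1-\tau$, and define

$$g(E)=\operatorname{tr}\big[M(\bar E)^\dagger(1+s\mathcal W)(1-s\mathcal W)^{-1}M(E)\big].$$

For real $E$,

$$\operatorname{Re}g=\sum_{ij}|M_{ji}|^2\frac{1-s^2}{|1-se^{i\Delta_{ij}}|^2}\ge\frac1{4\tau}\sum_{\Delta_{ij}\le\tau}|M_{ji}|^2 .$$

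By (4), $g$ is analytic in the upper half of $\mathcal D'$, and $|g|\le C\mu^2/\operatorname{Im}E$ there.

Multiply $g$ by $f=(E-E_0+2)(E_0+3-E)$ and integrate over $[E_0-2,E_0+3]$. On this interval $f\ge0$, and $f\ge1$ on $I'$. Move the contour to the other three sides of the rectangle of height 1. On the vertical sides $|f|\le C\operatorname{Im}E$, so the integral is $O(\mu^2)$. ∎

Let $n(E,\tau)$ be the number of pairs with $\Delta_{ij}\le\tau$. Summing the lemma over the $d^2$ constant matrix units gives

$$\int_{I'}n(E,\tau)\,dE\le Cd^2\tau.\tag{8}$$

Next take $M=|v\rangle\langle\varphi|$. Sum over a fixed basis of lower vectors $v$, and over the eigenvectors $\varphi$ of $\rho_0$ with their weights. This gives

$$\int_{I'}\sum_{\Delta_{ij}\le\tau}\langle u_i|\rho_0|u_i\rangle\,dE\le Cd\tau.\tag{9}$$

**Proof of Theorem 1(b).** We use the following result [13]. If two normal matrices $N_1,N_2$ have spectra at distance at least $\tau$, then $\|X\|\le c\|N_1X-XN_2\|/\tau$ for every $X$, with an absolute constant $c$.

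Suppose that projections $\Pi,\Pi_0$ commute with $F,F_0$ and select eigenvalues at arc distance at least $\tau$ from each other. Since $F\Pi\Pi_0-\Pi\Pi_0F_0=\Pi(F-F_0)\Pi_0$, this result gives $\|\Pi\Pi_0\|\le Cr/\tau$.

Let $Q$ select the eigenvalues of $F$ farther than $\tau$ from the spectrum of $F_-$. Let $Q_1$ project on the $u_i$ with $\min_j\Delta_{ij}\le2\tau$. Then $\|P_-Q\|$ and $\|(1-Q)(P_+-Q_1)\|$ are both at most $Cr/\tau$. For every $q$,

$$\|P_-F^q\rho_0^{1/2}\|_{\rm HS}\le\|P_-Q\|+\|(1-Q)\rho_0^{1/2}\|_{\rm HS}\le Cr/\tau+\|Q_1\rho_0^{1/2}\|_{\rm HS}.\tag{10}$$

By (9), the square of the last term has integral at most $Cd\tau$. Choose $\tau$ to be a large constant times $r/\sqrt\varepsilon$, and apply (7) and Chebyshev's inequality. ∎

### 2.4 Counting the mixed Floquet states

Let $\psi_\alpha$ be the orthonormal eigenvectors of $F$. We measure their mixing by

$$\mathcal N(E)=\sum_\alpha\min\big(\|P_+\psi_\alpha\|^2,\|P_-\psi_\alpha\|^2\big).$$

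**Proposition 3.** $\displaystyle\int_I\mathcal N\,dE\le Cd^{3/2}r\ln(1/r)$.

*Proof.* Put $L=\ln(\sqrt d/r)$ and $\eta=rL/\sqrt d$. Since $\mathcal N\le d$, the claim is trivial if $r\sqrt d>1$. Otherwise $2\le L\le2\ln(1/r)$, and the claim is again trivial unless $\eta\le1/(6d)$, which we now assume.

*(i) Mixing slows the spectrum.* Put

$$x_\alpha^\pm=\langle P_\pm\psi_\alpha|S_\pm|P_\pm\psi_\alpha\rangle\ge\pi\|P_\pm\psi_\alpha\|^2 .$$

By (6),

$$|d\theta_\alpha/dE|\le x_\alpha^++x_\alpha^--2\min(x_\alpha^+,x_\alpha^-)+Cr.$$

The sum of $x_\alpha^++x_\alpha^-$ over $\alpha$ is $\operatorname{tr}S_++\operatorname{tr}S_-$, which is the total speed of the eigenvalues of $F_0$.

Let $\ell(E)$ and $\ell_0(E)$ be the total arc lengths traced by the eigenvalues of $F$ and $F_0$ between $E$ and $E+\eta$. Then $2\pi\int_E^{E+\eta}\mathcal N\le\ell_0-\ell+Cdr\eta$. Integrating over $E$ gives

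$$2\pi\eta\int_I\mathcal N\,dE\le\int_{E_0-\eta}^{E_0+1}(\ell_0-\ell)\,dE+Cdr\eta.\tag{11}$$

For two unitaries, let $\operatorname{dist}$ be the least sum of arc distances over all pairings of their eigenvalues. It obeys the triangle inequality. It is at most the total length traced by the eigenvalues along any path joining the two unitaries. With $\delta(E)=\operatorname{dist}(F(E),F_0(E))$,

$$\ell(E)\ge\operatorname{dist}\big(F_0(E),F_0(E+\eta)\big)-\delta(E)-\delta(E+\eta).\tag{12}$$

*(ii) The uncoupled spectrum.* Between $E$ and $E+\eta$, each eigenvalue of $F_0$ sweeps an arc of length at most $3\pi\eta$. The upper phases increase and the lower phases decrease.

Call an eigenvalue free if at $E$ it is farther than $6\pi\eta$ from all eigenvalues of the other sector. At most $2n(E,6\pi\eta)$ eigenvalues are not free. The free upper arcs are disjoint from the free lower arcs, and together they cover a length at most $6\pi d\eta\le\pi$.

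There is therefore a 1-Lipschitz function $f$ on the circle with slope $+1$ on the free upper arcs, slope $-1$ on the free lower arcs, and a constant slope elsewhere. The change of $\sum f(\theta)$ is a lower bound for $\operatorname{dist}$. Each free eigenvalue contributes its arc length to this change, and each other one contributes at least minus its arc length. Thus

$$\operatorname{dist}\big(F_0(E),F_0(E+\eta)\big)\ge\ell_0(E)-12\pi\eta\,n(E,6\pi\eta).\tag{13}$$

*(iii) The displacement caused by the coupling.* We show that

$$\int_{I'}\delta\,dE\le Cdr^2L^2.\tag{14}$$

Removing the block-diagonal part of $\Gamma$ from (5) moves the eigenvalues by $O(dr^2)$ in total. It remains to follow the path

$$F_0(1-is\Gamma_o)(1+is\Gamma_o)^{-1},\qquad 0\le s\le1 .$$

The length traced by its eigenvalues is $\int_0^{2\pi}\nu(\theta)\,d\theta$, where $\nu(\theta)$ counts their visits to $e^{-i\theta}$, with multiplicity.

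We bound $\nu$ by a Birman–Schwinger argument. Take $e^{-i\theta}$ outside the spectrum of $F_0$, and write an eigenvector as $(1+is\Gamma_o)y$. The eigenvalue equation becomes

$$y=s\mathcal K\Gamma_oy,\qquad\mathcal K=i(F_0-e^{-i\theta})^{-1}(F_0+e^{-i\theta}).$$

In the basis $u_i,l_j$ the matrix $\mathcal K$ is diagonal. Its entries $\mathcal K_i,\mathcal K_j$ equal $\cot[(\theta-\theta^0)/2]$, where $\theta^0$ is the corresponding phase of $F_0$. Hence $\nu(\theta)$ is at most the number of eigenvalues of modulus at least 1 of $\mathcal K\Gamma_o$. These are also the eigenvalues of $\operatorname{sgn}(\mathcal K)|\mathcal K|^{1/2}\Gamma_o|\mathcal K|^{1/2}$.

For $1\le\beta\le2$, the eigenvalues of any matrix $T$ satisfy

$$\sum|\lambda|^\beta\le\operatorname{tr}(T^\dagger T)^{\beta/2}\le\sum_{k,k'}|T_{kk'}|^\beta .$$

The first inequality is Weyl's, and the second follows from the concavity of $x^{\beta/2}$. Taking $\beta=2-1/L\in[3/2,2)$, we obtain

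$$\nu(\theta)\le2\sum_{ij}|\Gamma_{ji}|^\beta|\mathcal K_i\mathcal K_j|^{\beta/2}.$$

Let $u$ be the distance from $\theta$ to the nearer of the two phases. Its distance to the other is at least $\max(u,\Delta_{ij}/2)$, so

$$\int_0^{2\pi}|\mathcal K_i\mathcal K_j|^{\beta/2}d\theta\le C\int_0^\infty\big[u\max(u,\Delta_{ij}/2)\big]^{-\beta/2}du\le CL\,\Delta_{ij}^{1-\beta}.$$

Apply Lemma 2 to the lower left block of $\Gamma$, for which $\mu^2\le Cdr^2$. Integrating that bound and (8) against $\tau^{-\beta}d\tau$ gives

$$\int_{I'}\sum_{ij}|\Gamma_{ji}|^2\Delta_{ij}^{1-\beta}dE\le CLdr^2,\qquad\int_{I'}\sum_{ij}\Delta_{ij}^{1-\beta}dE\le CLd^2 .$$

By Hölder's inequality,

$$\int_{I'}\sum_{ij}|\Gamma_{ji}|^\beta\Delta_{ij}^{1-\beta}dE\le CL(dr^2)^{\beta/2}(d^2)^{1-\beta/2}=CLd^2(r/\sqrt d)^\beta .$$

Since $(r/\sqrt d)^{\beta-2}=\exp(1)$, the last expression is $O(Ldr^2)$. This proves (14).

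*(iv) Conclusion.* Inserting (12)–(14) and (8) into (11) gives

$$\int_I\mathcal N\,dE\le C\big(d^2\eta+dr^2L^2/\eta+dr\big)\le Cd^{3/2}rL .\qquad∎$$

**Proof of Theorem 1(a) and (c).** Let $Q$ now project on the $\psi_\alpha$ with $\|P_+\psi_\alpha\|^2>1/2$. It commutes with $F$, and

$$\|P_-Q\|_{\rm HS}^2+\|(1-Q)P_+\|_{\rm HS}^2=\mathcal N .$$

From $P_-F^qP_+=P_-QF^qP_+ +P_-F^q(1-Q)P_+$ we get $\|P_-F^qP_+\|_{\rm HS}^2\le2\mathcal N$ for every $q$. By (7),

$$\sqrt{p_{\max}}\le\sqrt{2\mathcal N}+C/E_0,\qquad\sqrt{p_{\rm mix}}\le\sqrt{2\mathcal N/d}+C/E_0 .$$

Proposition 3 and Chebyshev's inequality finish the proof. ∎

### 2.5 Loss of protection above the thresholds

We now prove Theorem 2. Put

$$n_0=\lfloor2E_0\rfloor,\qquad R=e^{-an_0},\qquad x=2E-n_0\in[0,3].$$

Each model has a bounded static part and a single harmonic $G_{n_0}e^{in_0t}+\text{h.c.}$, which takes upper states to lower states and has $\|G_{n_0}\|=R$. Thus $\|V\|_a$ is bounded by an absolute constant. Any states needed to complete the space $\mathbb C^2\otimes\mathbb C^d$ are left uncoupled and are ignored.

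Rotate the lower states reached by the harmonic with $e^{in_0t}$, and subtract $E$. This gives a static Hamiltonian $H'$ in which their energies are shifted by $-x$. The sector populations are unchanged.

In cases (a) and (b) we use a simple criterion. The time-averaged upper population is $\sum_\lambda\|P_+\Pi_\lambda\varphi\|^2$, where $\Pi_\lambda$ are the eigenprojections of $H'$ and $\varphi$ is the initial state. It is $o(1)$ if there is an interval such that

- $\varphi$ has spectral weight $1-o(1)$ in the interval, and
- every unit eigenvector with eigenvalue in the interval has upper weight $o(1)$, uniformly.

The flip probability is then $1-o(1)$. Both models are built from level ladders of the Bixon–Jortner kind [14].

**(a) Two ladders with different spacings.** Take

$$N=\lceil(E_0R)^{-2/3}\rceil,\qquad d=N\lceil E_0^4\rceil,\qquad D=4/N .$$

There are $N$ upper states $u_i$ with energies $\xi_i=-(i-1)D$. There are $d$ lower states whose energies cover $[-D,D]$ with equal spacing $w=2D/(d-1)$. The matrix $G_{n_0}$ is $R$ times the first $N$ columns of the unitary $d\times d$ Fourier matrix, so all its entries have modulus $R/\sqrt d$.

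Given $x$, choose $i$ with $|\xi_i+x|\le D/2$. We have $\|(H'-\xi_i)u_i\|=R=o(D)$. The state $u_i$ therefore has weight $1-o(1)$ in the interval $|\lambda-\xi_i|\le D/2$.

Let $\psi$ be a unit eigenvector with $\lambda$ in this interval. Its components on the other upper states have total norm at most $2R/D=o(1)$. Some lower level of $H'$ lies within $w$ of $\lambda$, and its row of the eigenvalue equation gives

$$|\psi(u_i)|\le w\sqrt d/R+2R\sqrt N/D=O(1/E_0).$$

The criterion applies, and $d=O(E_0^4R^{-2/3})$.

**(b) A partner that tunes itself to resonance.** In this model a level shift that depends on $E$ selects a rung of a ladder. Each rung has its own lower band, placed so as to be resonant when that rung is selected.

The initial upper state $\varphi$ has a static coupling of strength 1 to a lower state $\varphi'$, which is not rotated. In $H'$ this pair has the matrix $\begin{pmatrix}0&1\\1&-2E\end{pmatrix}$. Its upper eigenvalue is

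$$\mu=\mu(E)=\sqrt{E^2+1}-E,$$

with unit eigenvector $f=c\varphi+c'\varphi'=\varphi+O(1/E_0)$. On $I'$ we have $(3E_0^2)^{-1}\le|d\mu/dE|\le E_0^{-2}$.

Let $\xi_j=\mu(E_j)$, with $E_j\in I'$, run through the multiples of $R$ in $\mu(I')$. There are at most $1/R$ of them. Put

$$\Lambda=E_0^5R,\qquad N=\lceil E_0^{16}\rceil,\qquad w=7E_0^2\Lambda/N,\qquad g=R/\sqrt{2N+1}.$$

For each $j$ we add:

- an upper state $\chi_j$ of energy $\xi_j$, statically coupled to $\varphi$ with strength $E_0R$;
- lower states $l_{jm}$, $|m|\le N$, of energies $\xi_j+2E_j-n_0+mw$, each coupled to $\chi_j$ by the harmonic with strength $g$.

The coupling between $\varphi$ and the ladder has norm at most $E_0\sqrt R=o(1)$, and $d=O(E_0^{16}/R)$. In $H'$ the energy of $l_{jm}$ is $\xi_j+2(E_j-E)+mw$.

Call $j$ near if $|\xi_j-\mu|\le\Lambda$, and far otherwise. Then

$$\sum_{\rm far}\frac{(E_0R)^2}{(\xi_j-\mu)^2}=O(E_0^{-3}).\tag{15}$$

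Let $\psi$ be a unit eigenvector with $|\lambda-\mu|\le\Lambda/2$. We bound its upper components in turn.

For near $j$ we have $|E_j-E|\le3E_0^2\Lambda$, so some $l_{jm}$ has energy within $w$ of $\lambda$. Its row of the eigenvalue equation gives $|\psi(\chi_j)|\le(w/g)|\psi(l_{jm})|$. Since $w/g=O(1/E_0)$, the near states carry total weight $O(E_0^{-2})$.

The row of $\chi_j$ gives

$$\big|(\lambda-\xi_j)\psi(\chi_j)-E_0R\,\psi(\varphi)\big|\le R .$$

Choosing $j$ with $|\lambda-\xi_j|\le R$ shows that $|\psi(\varphi)|\le2/E_0$. For far $j$ the same inequality gives $|\psi(\chi_j)|\le4E_0R/|\xi_j-\mu|$. By (15), the whole upper weight of $\psi$ is $O(E_0^{-2})$.

To locate the spectral weight of $\varphi$, put

$$\tilde f=f+cE_0R\sum_{\rm far}\frac{\chi_j}{\mu-\xi_j}=\varphi+O(1/E_0).$$

Direct substitution gives

$$(H'-\mu)\tilde f=cE_0R\Big[\sum_{\rm near}\chi_j+\sum_{\rm far}\frac{E_0R\,\varphi+g\sum_ml_{jm}}{\mu-\xi_j}\Big].$$

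The three terms have norms $O(E_0^{7/2}R)$, $O(E_0^2R\ln(1/R))$ and $O(E_0^{-3/2}R)$. All are $o(\Lambda)$. Hence $\varphi$ has weight $1-o(1)$ in $|\lambda-\mu|\le\Lambda/2$, and the criterion applies.

**(c) A partner that sweeps through resonance.** The partner is a truncated rotor, modelled on Shirley's extended space [15]. Put $\nu=R^2/E_0$. The states are $|m\rangle=e^{imy}$ with $|m|\le N=\lceil1200/\nu\rceil$, and

$$A=\nu\hat m,\qquad B=\nu\hat m+12\cos y,\qquad G_{n_0}=R\,\mathbb 1 .$$

Thus $d=O(E_0/R^2)$. We examine the time $t_*=\pi/\nu$.

Expand the evolution in the term $12\cos y$, which changes $m$ by one. For initial states with $|m|\le N-120/\nu$, the truncated and untruncated series agree up to order $120/\nu$. Their difference is at most

$$2\sum_{j\ge120/\nu}\frac{(12t_*)^j}{j!}=o(1).$$

These states form a fraction $0.9-o(1)$ of the basis.

For the untruncated rotor, pass to the interaction picture of $\nu\hat m$. For each $y$ we obtain a two-level system with coupling $R$ and detuning $\Delta(t)=x-12\cos(y+\nu t)$. The flip probability from $|m\rangle$ is the uniform average over $y$ of the flip probability of this system.

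Its gap is $\Omega=\sqrt{\Delta^2+4R^2}$, and its mixing angle obeys $\dot\vartheta=-2R\dot\Delta/\Omega^2$. The amplitudes in the instantaneous eigenbasis satisfy $\dot c_\pm=\pm\frac12\dot\vartheta\,e^{\pm i\int\Omega}c_\mp$. Put $z=\dot\vartheta/(2\Omega)$, so that $|z|\le3/(2E_0)$. One integration by parts bounds the change of either amplitude by

$$2\sup|z|+\int_0^{t_*}|\dot z|\,dt+\tfrac12\sup|z|\int_0^{t_*}|\dot\vartheta|\,dt=O(1/E_0).$$

Here we used that $z$ and $\vartheta$ have boundedly many monotone pieces, since their critical points are zeros of trigonometric polynomials in $y+\nu t$ of degree at most 3.

If $|\cos y|\ge1/3$, then $\Delta(0)$ and $\Delta(t_*)$ have opposite signs and moduli at least 1. Adiabatic following then flips the qubit with probability $1-o(1)$. These $y$ fill more than $0.78$ of the circle, so

$$p_{\rm mix}\ge0.9\times0.78-o(1)>2/3 .\qquad∎$$

Exponentially larger dimensions are reached by adding uncoupled states in (a) and (b), and by taking a direct sum of many copies in (c).

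## 3 Two Qubit Systems

The model of [1] has $d=2$ and

$$V(t)=e\sigma_z+(K\Sigma_x+k\sigma_x)\sin t+\gamma(\Sigma_z\sigma_z+\Sigma_x\sigma_x)+\gamma'(\Sigma_x\sigma_x+\Sigma_y\sigma_y).$$

We fix arbitrary values of $e,k,K,\gamma,\gamma'$, and constants may now depend on them. The instantaneous eigenbasis of the high-energy qubit used in [1] differs from ours by $O(1/E)$.

### 3.1 The high-energy qubit

**Corollary 4.** *Outside a set whose part above $E_0$ has measure at most $\exp[-(2-o(1))E_0\ln E_0]$, the flip probability is at most $C/E^2$ at all times, for every initial state of the low-energy qubit.*

*Proof.* Only the harmonics $0,\pm1$ occur, so $\|V\|_a\le b\exp(a)$ for every $a$. Choose $J=E_0/\ln E_0$ and $a=\ln(J/b)$. Then (2) gives $r=\exp[-(2-o(1))E_0\ln E_0]$. Apply Theorem 1(a) with $\varepsilon=C/E_0^2$ and sum over consecutive unit intervals. ∎

### 3.2 Reduced density matrices

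The upper block of $V$ is $A(t)=(e+\gamma)\sigma_z+k\sigma_x\sin t$. Suppose its one-period propagator has two distinct eigenvalues, and let $w_1(t),w_2(t)$ be its normalized Floquet solutions.

**Corollary 5.** *Outside a set obeying the same bound, the infinite-time average of the two-qubit density matrix is $|{\uparrow}\rangle\langle{\uparrow}|\otimes\bar\rho+O(1/E)$, where*

$$\bar\rho=\sum_{i=1}^2\langle w_i(0)|\rho|w_i(0)\rangle\,\frac1{2\pi}\int_0^{2\pi}|w_i(t)\rangle\langle w_i(t)|\,dt .$$

*Proof.* Discard the splittings with some $\Delta_{ij}\le E_0r$. By (8) they have measure $O(E_0r)$ in $I$.

By (3), the upper block propagates over one period as it does under $A(t)$, up to a phase and an error $O(1/E_0)$. Hence the two eigenvalues of $F_+$ are separated by a constant, and $u_i=w_i(0)+O(1/E_0)$ for a suitable choice of phases.

Since $F-F_0=O(r)$, the operator $F$ has two simple eigenvalues with eigenvectors $u_i+O(1/E_0)$. The initial state lies within $O(1/E_0)$ of their span. Averaging over whole periods removes the coherence between them, and averaging within a period gives $\bar\rho$. ∎

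The mixture is explicit when $e+\gamma$ is small. Substitute $\psi=\exp(ik\sigma_x\cos t)\chi$. The Hamiltonian for $\chi$ is $O(e+\gamma)$, with the familiar period average $(e+\gamma)\mathrm J_0(2k)\sigma_z$, where $\mathrm J_0$ is the Bessel function [15].

If $\mathrm J_0(2k)\ne0$, the Floquet solutions therefore tend, as $e+\gamma\to0$, to $\exp(ik\sigma_x\cos t)$ applied to spin up and spin down. An initial spin-up state gives them the weights $\cos^2k$ and $\sin^2k$, so

$$\bar\rho\to\tfrac12\big[\mathbb 1+\cos(2k)\,\mathrm J_0(2k)\,\sigma_z\big].$$

This state is mixed for $k\neq0$, while the other qubit remains pure up to $O(E^{-2})$.

### 3.3 Revivals

By (6), each of the four differences between an upper and a lower phase increases with $E$ at a rate between $2\pi$ and $6\pi$. When every $\Delta_{ij}$ exceeds $2\tau$, we have $Q_1=0$ in (10). Flip probabilities above $\varepsilon$ are therefore confined to at most 16 subintervals of $I$, each of length $O(r/\sqrt\varepsilon)$.

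Inside these intervals, $\|P_-F^qP_+\|\le Cqr$ shows that such a flip takes at least of order $\sqrt\varepsilon/r$ periods.

At large splitting, then, large oscillations of the high-energy qubit can occur only at narrow multiphoton resonances, and they are very slow. This is the mechanism described for one spin in [7]. It agrees qualitatively with the revivals reported in [1]. Their parameters $E=5$, $K=4$ lie outside our asymptotic range, so we make no quantitative comparison.

## 4 Discussion

The partial decoherence observed in [1] persists for infinite time, with coupled qubits, at all but a very small set of large splittings. The protection also survives when the second qubit is replaced by a partner with exponentially many levels. The admissible exponent depends on what is required of the partner's initial state, and Theorems 1 and 2 determine it in three cases.

The gap between a prescribed state and the maximally mixed state has a physical origin. The partner in Section 2.5(b) senses the splitting through a level shift and then supplies a resonant band. For this it needs only about $1/r$ levels, compared with the $1/r^2$ of the golden rule. Theorem 1(c) shows that, at this size and for most splittings, only a small fraction of any basis of initial states can do the same.

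The thresholds are optimal over all partners with bounded $\|V\|_a$, and a particular partner may protect the qubit better. We have not determined the optimal powers of $E_0$, and we do not claim that the exponent in Corollary 4 is optimal for a sinusoidal drive. The proofs use periodicity, so the sums of oscillators with unrelated frequencies mentioned in [1] are not covered.

## References

1. R. Englman and A. Yahalom, *Partial decoherence and thermalization through time-domain ergodicity*, arXiv:1306.4220.
2. A. Joye and C.-E. Pfister, Commun. Math. Phys. **140**, 15 (1991); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).
3. D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017); M. Gallone, arXiv:2604.13781.
4. D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio and K. Yuasa, arXiv:2011.04713; Z. Szabó, S. Gehr, P. Facchi, K. Yuasa, D. Burgarth and D. Lonigro, arXiv:2505.19904.
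5. J. Asch, P. Duclos and P. Exner, arXiv:math-ph/9807025.
6. W. De Roeck and A. Hannani, arXiv:2506.13511.
7. A. Russomanno and G. E. Santoro, arXiv:1707.04508.
8. P. J. D. Crowley and A. Chandran, arXiv:2104.03312.
9. A. Morningstar, D. A. Huse and V. Khemani, arXiv:2210.13444.
10. P. Djakov and B. Mityagin, Russian Math. Surveys **61**, 663 (2006).
11. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chapter II.
12. J.-M. Combes, P. D. Hislop and E. Mourre, Trans. Amer. Math. Soc. **348**, 4883 (1996).
13. R. Bhatia, C. Davis and A. McIntosh, Linear Algebra Appl. **52/53**, 45 (1983).
14. M. Bixon and J. Jortner, J. Chem. Phys. **48**, 715 (1968).
15. J. H. Shirley, Phys. Rev. **138**, B979 (1965).
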